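\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\co}{\operatorname{co}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bL}{\mathbb L}
\newcommand{\ZL}{{\mathbb L^0}}
\newcommand{\OL}{{\mathbb L^1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}

\title[Compact locally convex sets in $\mathbb L^0$]{The structure of compact locally convex sets in $\mathbb L^0$}
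\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Convergence in probability, locally convex, equivalent probability measures, subspaces of $\ell^1$, approximation property, radonifying operators}
\subjclass[2020]{46A55, 46E30, 46A16, 46B03, 46B28, 60B11}

\begin{document}

\begin{abstract}
Let $\cK$ be a convex bounded set in $\OL(\bP)$ that is compact for convergence in probability. Gao, Leung and Xanthos showed that $\cK$ can be locally convex without being uniformly integrable under any equivalent probability measure. We prove that $\cK$ is locally convex if and only if it has arbitrarily small affine perturbations that are uniformly integrable under such a measure. The perturbed set can be placed, almost isometrically, in a purely atomic space. As a consequence, we characterize the subspaces of $\OL$ that embed almost isometrically into $\ell^1$, removing the approximation property from a theorem of Godefroy, Kalton and Li. The same method shows that the class of quotients of $c_0$ is stable under Lipschitz isomorphisms. Two examples show that neither compactness nor $\OL$-boundedness can be omitted. The second one yields an operator into $\ell^2$ that is $p$-summing but not $p$-radonifying for every $0<p<1$. Thus the approximation hypothesis in the theorem of Schwartz and Kwapie\'n cannot be removed.
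\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Convergence in probability is unaffected by an equivalent change of measure, which accounts for its role in Mathematical Finance. It is not a locally convex topology, but its restriction to a given convex set may be. Kardaras and \v Zitkovi\'c \cite{KZ} and Kardaras \cite{K} proposed to regard this local convexity as a measure-free form of uniform integrability. In this paper we determine the sense in which that is correct for compact sets of random variables of arbitrary sign.

We fix a nonatomic probability space $(\Omega,\Sigma,\bP)$, and all vector spaces are real. The topology of $\ZL=\ZL(\bP)$ is given by the metric $d(X,Y)=\norm{X-Y}_0$, where $\norm X_0=\E[\abs X\wedge1]$. Put $\cU_\delta=\{X:\norm X_0<\delta\}$. A convex set $\cK\subseteq\ZL$ is called \emph{locally convex} if each of its points has a base of convex neighborhoods in the relative $\ZL$-topology. Equivalently, whenever $X_n\to X$ in $\cK$ and $Y_n\in\co(X_k)_{k\ge n}$, we have $Y_n\to X$. A convex set is \emph{circled} if $\cK=-\cK$. We write $\Q\sim\bP$ for equivalence of probability measures, and $\cB_E$ for the closed unit ball of a Banach space $E$.

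If a convex set $\cK$ is $\Q$-uniformly integrable for some $\Q\sim\bP$, then its $\ZL$-topology is that of the $\OL(\Q)$-norm, so $\cK$ is locally convex. The converse holds for the closed convex hull of a convergent sequence in $\bL^0_+$ \cite{KZ} and for solid sets that are bounded in probability \cite{K}. Gao, Leung and Xanthos showed that it fails in general.

\begin{thm}[{\cite[Theorem 1.5]{GLX}}]\label{tGLX}
There is a convex, circled, $\ZL$-compact and locally convex bounded set in $\OL[0,1]$ on which the $\ZL$-topology differs from the $\OL(\Q)$-topology for every $\Q$ equivalent to Lebesgue measure.
\end{thm}

For unit balls of subspaces, local convexity had been studied earlier by Godefroy, Kalton and Li.

\begin{thm}[{\cite[Theorem 3.3]{GKL}}]\label{tGKL}
Let $E$ be a closed subspace of $\OL[0,1]$ with the approximation property. Then $\cB_E$ is $\ZL$-compact and locally convex if and only if, for every $\ep>0$, $E$ is $(1+\ep)$-isomorphic to a weak$^*$-closed subspace of $\ell^1$.
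\end{thm}

The corresponding theorem of Kalton and Werner \cite{KW} for $\bL^p$, $1<p<\infty$, has no approximation hypothesis. For $p=1$ the hypothesis has remained in later work; see \cite{GL}. These results lead to two questions.
\begin{enumerate}
\item[(Q1)] What is the structure of an $\ZL$-compact locally convex set, given that a change of measure does not account for it?
\item[(Q2)] Does Theorem \ref{tGKL} hold without the approximation property?
\end{enumerate}

\bigskip

Our main result answers (Q1) for sets bounded in $\OL(\bP)$. The phenomenon in Theorem \ref{tGLX} always disappears after an arbitrarily small affine perturbation.

\begin{thm}\label{main}
Let $\cK$ be a convex bounded set in $\OL(\bP)$ that is $\ZL$-compact. The following are equivalent.
\begin{enumerate}
\item $\cK$ is locally convex.
\item For every $\ep>0$, there exist $\Q\sim\bP$ and an affine $\ZL$-homeomorphism $\Phi$ of $\cK$ onto a $\Q$-uniformly integrable set such that $d(\Phi X,X)<\ep$ for all $X\in\cK$.
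\item For every $\ep>0$, there exist a $\sigma$-algebra $\cA\subseteq\Sigma$ generated by a countable partition and an affine $\ZL$-homeomorphism $\Phi$ of $\cK$ onto a subset of $\OL(\Omega,\cA,\bP)$ such that, for all $X,Y\in\cK$, $d(\Phi X,X)<\ep$ and
\[\norm{X-Y}_1\le\norm{\Phi X-\Phi Y}_1\le\norm{X-Y}_1+\ep.\]
\end{enumerate}
\end{thm}

This gives a positive answer to (Q2). It also covers subspaces whose unit balls are not closed in $\ZL$.

\begin{thm}\label{sub}
Let $E$ be a closed subspace of $\OL(\bP)$. The following are equivalent.
\begin{enumerate}
\item $\cB_E$ is relatively $\ZL$-compact and locally convex.
\item Every weakly null net in $\cB_E$ converges to $0$ in probability.
\item For every $\ep>0$, there is a linear map $T:E\to\ell^1$ such that $\norm X_1\le\norm{TX}\le(1+\ep)\norm X_1$ for all $X\in E$.
\end{enumerate}
In this case, $T(E)$ can be chosen weak$^*$-closed for every $\ep$ if and only if $\cB_E$ is $\ZL$-closed.
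\end{thm}

The method has an isomorphic version as well.

\begin{thm}\label{quot}
A Banach space $E$ is isomorphic to a quotient of $c_0$ if and only if $E$ embeds isomorphically into $c_0$ and $E^*$ embeds isomorphically into an $\OL$-space.
\end{thm}

\begin{cor}\label{lip}
A Banach space that is Lipschitz isomorphic to a quotient of $c_0$ is linearly isomorphic to a quotient of $c_0$.
\end{cor}

Dutrieux \cite{Du} proved Corollary \ref{lip} for spaces whose dual has the approximation property. The general case is recorded as open in the discussion of Problem 4 in \cite[Section 3]{GLZ}.

\smallskip

Neither hypothesis in Theorem \ref{main} can be omitted. If compactness is weakened to closedness, there may be no affine copy of $\cK$ in any $\OL$-space, near $\cK$ or not.

\begin{thm}[Example A]\label{exA}
There is a convex, circled, $\ZL$-closed and locally convex bounded set in $\OL(\bP)$ which, with its $\ZL$-topology, is not affinely homeomorphic to a subset of any space $\OL(\nu)$ with the norm topology.
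\end{thm}

\begin{thm}[Example B]\label{exB}
There exist $\ep>0$ and a convex, circled and locally convex set $\cK$, compact in $\bL^p(\bP)$ for every $0\le p<1$, with the following property. If $\Phi:\cK\to\ZL$ is affine and $d(\Phi X,X)<\ep$ for all $X\in\cK$, then $\Phi(\cK)$ is not a bounded subset of $\OL(\Q)$ for any $\Q\sim\bP$.
\end{thm}

Example B bears on another classical theorem with an approximation hypothesis. Let $0<p<\infty$. A cylindrical probability on a Banach space $E$ has \emph{type $p$} if it is induced by a continuous linear map from $E^*$ into some $\bL^p$. An operator $u$ from $E$ into a Banach space is \emph{$p$-radonifying} if it carries each such cylindrical probability to a Radon probability with finite $p$-th moment. It is \emph{$p$-summing} if, for some constant $C$ and all finite families $(y_i)$ in $E$,
\[\sum_i\norm{uy_i}^p\le C\sup_{x\in\cB_{E^*}}\sum_i\abs{x(y_i)}^p.\]
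By the theorem of Schwartz and Kwapie\'n \cite{S,Kw} (see also \cite[Section VI.5]{VTC}), a $p$-summing operator from $E$ into a reflexive space is $p$-radonifying if $p\ge1$, and also if $p<1$ and $E^*$ has the metric approximation property. To our knowledge, it has not been known whether the last hypothesis is needed. In contrast with Theorem \ref{tGKL}, it is.

\begin{thm}\label{rad}
There exist a closed subspace $E$ of $c_0$ and an operator $u:E\to\ell^2$ that is $p$-summing for every $p>0$ but is not $p$-radonifying for any $0<p<1$. Moreover, there is a continuous positive definite function $\varphi$ on the separable Banach space $E^*$, with $\varphi(0)=1$, that cannot be approximated uniformly on compact sets by convex combinations of continuous characters.
\end{thm}

\section{A local Hahn-Banach theorem for operators}

A convex circled set $\cL$ is locally convex as soon as it is so at $0$ \cite[Lemma 4.7]{GLX}, that is, as soon as for every $\ep>0$ there is $\delta>0$ with $\co(\cL\cap\cU_\delta)\subseteq\cU_\ep$. An affine map on such a set that vanishes at $0$ extends linearly to $\spn\cL$. We use both facts freely. We start with three permanence properties, the first of which is standard.

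\begin{lem}\label{image}
Let $E$ be a Banach space and let $\pi:E^*\to\ZL$ be a linear map that is weak$^*$-continuous on $\cB_{E^*}$. Then $\ker\pi$ is weak$^*$-closed, and $\pi(\cB_{E^*})$ is $\ZL$-compact and locally convex.
\end{lem}

\begin{proof}
The kernel is weak$^*$-closed by the Krein-\v Smulian Theorem. Let $q$ be the quotient map of $(E^*,w^*)$ onto the Hausdorff locally convex space $E^*/\ker\pi$. By compactness, both $\pi(\cB_{E^*})$ and $q(\cB_{E^*})$ carry the quotient topology from $\cB_{E^*}$. Since $\pi$ and $q$ have the same fibers, these two sets are affinely homeomorphic.
\end{proof}

For instance, suppose that for each $n$ we have a finite family $(X_{n,j})_j$ in $\ZL$, and that
\begin{equation}\label{blocks}
\sum_n\sup\Big\{\Big\|\sum_ja_jX_{n,j}\Big\|_0:\sum_j\abs{a_j}\le1\Big\}<\infty.
\end{equation}
Then the series $\pi(a)=\sum_n\sum_ja_{n,j}X_{n,j}$ converges uniformly on $\cB_{\ell^1}$, and Lemma \ref{image} applies to $\pi$.

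\begin{lem}\label{sum}
Let $\cL_1,\cL_2$ be convex, circled, $\ZL$-closed and locally convex, and let $\cL_2$ be $\ZL$-compact. Then $\cL_1+\cL_2$ is $\ZL$-closed and locally convex.
\end{lem}

\begin{proof}
Closedness is clear. For local convexity, it is enough to find, for each $\eta>0$, some $\delta>0$ such that
\[(\cL_1+\cL_2)\cap\cU_\delta\subseteq2(\cL_1\cap\cU_\eta)+2(\cL_2\cap\cU_\eta).\]
If there is none, we obtain $X_n\in\cL_1$ and $Y_n\in\cL_2$ such that $X_n+Y_n$ tends to $0$ and never belongs to the right-hand side. Along a subsequence, $Y_n\to Y\in\cL_2$, and so $X_n\to-Y\in\cL_1$. The identity $X_n+Y_n=2\frac{X_n+Y}2+2\frac{Y_n-Y}2$ gives a contradiction.
\end{proof}

The next lemma uses the theorem of Lawson \cite{La} and Roberts \cite{R2}: if every point of a compact convex set in a Hausdorff topological vector space has a base of convex relative neighborhoods, then the continuous affine real functions on the set separate its points.

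\begin{lem}\label{circ}
Let $\cK$ be a nonempty convex bounded set in $\OL$ that is $\ZL$-compact and locally convex. Then $\cK\cup(\cK-\cK)$ is contained in a circled set $\cL$ with the same properties.
\end{lem}

\begin{proof}
If $f$ is continuous and affine on $\cK$, then $X-Y\mapsto f(X)-f(Y)$ is a well-defined affine function on $\cK-\cK$. It is continuous because subtraction is a quotient map from $\cK\times\cK$ onto $\cK-\cK$. If $X-Y\ne X'-Y'$, then $\frac{X+Y'}2\ne\frac{X'+Y}2$, so these functions separate points. They therefore generate the topology of the compact set $\cK-\cK$, which is thus locally convex. Fix $X_0\in\cK$ and apply Lemma \ref{sum} to $\cL=(\cK-\cK)+[-1,1]X_0$.
\end{proof}

Call an operator into $\OL$ \emph{simple} if its range lies in $\OL(\cA):=\OL(\Omega,\cA,\bP)$ for some finite algebra $\cA$. Conditional expectations on finite algebras are simple, but they need not be continuous for convergence in probability on a locally convex set. The following proposition provides substitutes that are. Its proof is a vector-valued version of the separation arguments in \cite{GLX0} and \cite[Proposition 3.1]{GLX}.

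\begin{prop}\label{HB}
Let $\cL\subseteq\OL$ be convex, circled and locally convex. Let $\Gamma$ be the set of simple contractions on $\OL$ whose restrictions to $\cL$ are $\ZL$-to-norm continuous. Then $\Gamma$ is convex, and its closure in the strong operator topology contains the identity.
\end{prop}

\begin{proof}
Convexity is clear. It suffices to approximate the conditional expectation on a finite algebra with atoms $A_1,\dots,A_n$ of positive measure. Each $g=(g_i)$ in the unit ball of $\bL^\infty(\ell^1_n)=\OL(\ell^\infty_n)^*$ defines a simple contraction
\[S_gX=\sum_{i=1}^n\E[g_iX]\frac{\one_{A_i}}{\bP(A_i)}.\]
The conditional expectation corresponds to $g=(\one_{A_i})$, and weak$^*$-convergence of $g$ implies strong convergence of $S_g$. Let $G$ be the convex circled set of those $g$ in the unit ball for which $S_g\in\Gamma$. We show that $G$ is weak$^*$-dense in the ball. By the Bipolar Theorem, it is enough to find, for each $Z\in\OL(\ell^\infty_n)$ with $\norm Z>1$, some $g\in G$ with $g(Z)\ge1$.

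By Fatou's Lemma, there is $\eta>0$ such that $\norm{Z+W}>1$ for every $W\in\OL(\ell^\infty_n)$ whose coordinates lie in $\cU_\eta$. Choose $\delta_k>0$ such that
\[\cC_k:=k\co(\cL\cap\cU_{\delta_k})\subseteq\cU_{2^{-k}\eta},\qquad k\ge1.\]
Then $\cC=\bigcup_m(\cC_1+\dots+\cC_m)$ is a convex circled subset of $\OL\cap\cU_\eta$. Hence the convex set $Z+\cC^n$ misses the unit ball of $\OL(\ell^\infty_n)$. By the Hahn-Banach Theorem, there is $g$ of norm one with $g(Z+W)\ge1$ for all $W\in\cC^n$. In particular, $g(Z)\ge1$ and $\abs{g(W)}\le\norm Z$ on $\cC^n$. It follows that
\[\abs{\E[g_iX]}\le\norm Z/k\quad\text{for all }X\in\cL\cap\cU_{\delta_k}\text{ and all }i.\]
Thus $S_g|_\cL$ is continuous at $0$. Since $\frac12(\cL-\cL)\subseteq\cL$, it is continuous everywhere, and $g\in G$.
\end{proof}

\section{Atomic perturbations}

We now pass from a strong approximation of an operator to an absolutely convergent expansion, with almost no loss in norm. The argument is in the tradition of the blocking and averaging techniques of \cite{JZ,KW}. The point is to interlace the linear approximants with \emph{nonlinear} finite-valued approximations of the identity. The latter exist by compactness alone, so no approximation property is needed.

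The geometric input is the relation
\begin{equation}\label{m1}
\norm{x_n-z}-\norm{x_n-x}\longrightarrow\norm{x-z}\quad\text{for every }z.
\end{equation}
By dominated convergence, it holds in $\OL$ when $x_n\to x$ in probability, and in $\ell^1$ when $x_n\to x$ coordinatewise. For weak$^*$-convergence it is the property $(m_1^*)$ of \cite{KW}.

\begin{prop}\label{series}
Let $T:E\to F$ be a contraction between Banach spaces. Let $\cL\subseteq E$ be a bounded set with a metric $\rho$ that makes it compact. Assume that
\begin{enumerate}
\item[(a)] \eqref{m1} holds in $E$ whenever $x_n\to x$ in $(\cL,\rho)$;
\item[(b)] $T$ lies in the strong closure of a convex set $\Gamma$ of contractions from $E$ to $F$, each of which is $\rho$-to-norm continuous on $\cL$.
\end{enumerate}
Let $\ep,\delta>0$ and put $T_0=0$. Then there are $T_1,T_2,\ldots\in\Gamma$ such that, for every $x\in\cL$,
\begin{enumerate}
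\item $T_mx\to Tx$ in norm;
\item $\sum_{m=1}^\infty\norm{T_mx-T_{m-1}x}\le\norm x+\ep$;
\item $\norm{T_1x-Ty}\le\ep$ for some $y\in\co\{x'\in\cL:\rho(x,x')<\delta\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $c=\sup_{x\in\cL}\norm x$. Choose $0<\eta<\delta$ and $N\in\N$ with $\eta+2(c+3\eta)/N\le\ep$, and put $\eta_k=2^{-k}\eta$. Starting with $\phi_0=0$ and $S_0=0$, we construct maps $\phi_k:\cL\to\cL$ with finite range and operators $S_k\in\Gamma$ such that, for all $x\in\cL$ and $k\ge1$,
\begin{gather}
\rho(x,\phi_kx)<\eta_k,\qquad\norm{S_{k-1}(x-\phi_kx)}<\eta_k,\label{i1}\\
\norm{\phi_kx-\phi_{k-1}x}<\norm{x-\phi_{k-1}x}-\norm{x-\phi_kx}+\eta_k,\label{i2}\\
\norm{(S_k-T)\phi_kx}<\eta_k.\label{i3}
\end{gather}
Suppose that $\phi_{k-1}$ and $S_{k-1}$ have been chosen. By (a) and the continuity of $S_{k-1}$, each $y\in\cL$ has a $\rho$-neighborhood all of whose points $x$ satisfy $\rho(x,y)<\eta_k$, $\norm{S_{k-1}(x-y)}<\eta_k$ and
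\[\norm{y-z}<\norm{x-z}-\norm{x-y}+\eta_k\]
for each of the finitely many $z$ in the range of $\phi_{k-1}$. Cover $\cL$ by finitely many such neighborhoods, and let $\phi_kx$ be the center $y$ of one that contains $x$. This gives \eqref{i1} and \eqref{i2}. Since $\phi_k$ has finite range, (b) provides $S_k$ satisfying \eqref{i3}.

Fix $x\in\cL$ and write $u_k=\phi_kx-\phi_{k-1}x$. Summing \eqref{i2}, we get
\begin{equation}\label{var}
\sum_{k\ge1}\norm{u_k}\le\norm x+\eta.
\end{equation}
Hence $(\phi_kx)$ converges in norm to some $z\in E$. It also converges to $x$ in $(\cL,\rho)$, so \eqref{m1} gives $-\norm{z-x}=\norm{x-z}$. Thus $\phi_kx\to x$ in norm. Next,
\[S_kx-T\phi_kx=(S_k-T)\phi_kx+S_ku_{k+1}+S_k(x-\phi_{k+1}x).\]
By \eqref{i3}, \eqref{var} and \eqref{i1},
\begin{equation}\label{err}
\sum_{k\ge1}\norm{S_kx-T\phi_kx}\le c+3\eta.
\end{equation}

Averaging makes this total error small. Put $y_0=0$ and, for $m\ge1$,
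\[T_m=\frac1N\sum_{r=1}^NS_{(m-1)N+r}\in\Gamma,\qquad y_m=\frac1N\sum_{r=1}^N\phi_{(m-1)N+r}\,x.\]
By \eqref{err}, $\sum_m\norm{T_mx-Ty_m}\le(c+3\eta)/N$. This proves (1), and also (3) with $y=y_1$. For each $r$, the sequence $0,\phi_rx,\phi_{N+r}x,\dots$ has total variation at most $\norm x+\eta$, by \eqref{var}. The same is then true of $(y_m)_{m\ge0}$. Therefore
\[\sum_{m\ge1}\norm{T_mx-T_{m-1}x}\le\norm x+\eta+\frac{2(c+3\eta)}N\le\norm x+\ep.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1)$\implies$(3). Take $\cL$ as in Lemma \ref{circ} and let $c=\sup_{X\in\cL}\norm X_1$. Given $0<\ep<1$, choose $\delta>0$ with $\co(2\cL\cap\cU_\delta)\subseteq\cU_\ep$. By Proposition \ref{HB}, we may apply Proposition \ref{series} to the identity of $\OL$, with $\rho=d$. We obtain simple operators $D_m=T_m-T_{m-1}$, each $\ZL$-to-norm continuous on $\cL$, such that for all $X\in\cL$,
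\begin{equation}\label{exp}
X=\sum_mD_mX,\qquad\sum_m\norm{D_mX}_1\le\norm X_1+\ep,\qquad d(D_1X,X)<2\ep.
\end{equation}

Let $\cA_m$ be a finite algebra such that $D_m$ maps into $\OL(\cA_m)$. By nonatomicity, there is a set $B_1$ independent of $\cA_1$ with $\bP(B_1)=1-\ep$. Then $j_1Y=(1-\ep)^{-1}Y\one_{B_1}$ defines a linear isometry on $\OL(\cA_1)$. Split $\Omega\setminus B_1$ into sets $B_2,B_3,\dots$ of positive measure. For $m\ge2$, split $B_m$ into $\dim\OL(\cA_m)$ sets of positive measure, and let $j_m$ be a linear isometry of $\OL(\cA_m)$ onto the span of their indicators. These sets, together with the traces on $B_1$ of the atoms of $\cA_1$, form a countable partition of $\Omega$. Let $\cA$ be the $\sigma$-algebra it generates, and define a linear map
\[\Phi:\spn\cL\to\OL(\cA),\qquad\Phi X=\sum_mj_mD_mX.\]

The summands have disjoint supports, so \eqref{exp} gives $\norm X_1\le\norm{\Phi X}_1\le\norm X_1+\ep$ on $\cL$, and in particular on $\cK-\cK$. The value of $\Phi X$ on each atom of $\cA$ depends continuously on $X\in\cL$. Hence $\Phi$ is an $\ZL$-continuous injection on the compact set $\cK$, and thus a homeomorphism onto its image. Finally, for $X\in\cK$,
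\[d(\Phi X,D_1X)\le\bP(B_1^c)+\frac\ep{1-\ep}\E\big[\abs{D_1X}\one_{B_1}\big]\le\ep(1+c).\]
So $d(\Phi X,X)<(3+c)\ep$. As $\ep$ was arbitrary, (3) follows.

(3)$\implies$(2). Let $A_1,A_2,\dots$ be the atoms of $\cA$, and let $\mathrm d\Q/\mathrm d\bP$ be proportional to $\sum_n2^{-n}\one_{A_n}$. Every bounded subset of $\OL(\Omega,\cA,\bP)$ is relatively norm compact in $\OL(\Q)$, and hence $\Q$-uniformly integrable. This applies to $\Phi(\cK)$.

(2)$\implies$(1). Let $X_n\to X$ in $\cK$ and let $Y_n\in\co(X_k)_{k\ge n}$. With $\Phi$ and $\Q$ as in (2), $\Phi X_n\to\Phi X$ in $\OL(\Q)$. Since $\Phi$ is affine, $\Phi Y_n\to\Phi X$ in $\OL(\Q)$ as well. Thus $\limsup_nd(Y_n,X)\le2\ep$ for every $\ep>0$.
\end{proof}

\section{Subspaces of $\ell^1$ and quotients of $c_0$}

The substance of Theorem \ref{sub} is the implication (1)$\implies$(3). The other parts use standard arguments, which we include for completeness.

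\begin{proof}[Proof of Theorem \ref{sub}]
(1)$\implies$(3). Let $\cK$ be the $\ZL$-closure of $\cB_E$. It is compact, convex and circled, and it is bounded in $\OL$ by Fatou's Lemma. It is locally convex because $\cK\cap\cU_\delta$ lies in the closure of $\cB_E\cap\cU_\delta$. Take $\Phi$ from Theorem \ref{main}(3), identify $\OL(\cA)$ with $\ell^1$, and let $T$ be the linear extension of $\Phi-\Phi0$ to $E$. This proves (3). On bounded subsets of $\OL(\cA)$, convergence in probability is weak$^*$-convergence. So if $\cB_E=\cK$, then $T(E)\cap\cB_{\ell^1}=T(\cB_E)\cap\cB_{\ell^1}$ is weak$^*$-compact, and $T(E)$ is weak$^*$-closed by the Krein-\v Smulian Theorem.

(3)$\implies$(2). In both $\OL$ and $\ell^1$,
\[\big\|\abs z\wedge\abs x\big\|=\norm z+\norm x-\tfrac12\big(\norm{z+x}+\norm{z-x}\big).\]
Hence, for $Z,X\in E$ and $T$ as in (3),
\[\E\big[\abs Z\wedge\abs X\big]\le\big\|\abs{TZ}\wedge\abs{TX}\big\|+\ep\big(\norm Z_1+\norm X_1\big).\]
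If $(X_\alpha)\subseteq\cB_E$ is weakly null, then $TX_\alpha\to0$ coordinatewise. Since $\ep$ is arbitrary, $\E[\abs Z\wedge\abs{X_\alpha}]\to0$ for every $Z\in E$. By (3), $E$ is separable, so the supports of countably many such $Z$ cover the support of every element of $E$. Thus $X_\alpha\to0$ in probability.

(2)$\implies$(1). The inclusion $\cB_E\to\ZL$ is uniformly continuous for the weak uniformity. By Goldstine's Theorem and the completeness of $\ZL$, it extends to a weak$^*$-continuous affine map on $\cB_{E^{**}}$. Now apply Lemma \ref{image}.

Finally, suppose that $T(E)$ can be chosen weak$^*$-closed for every $\ep$. Let $X_n\in\cB_E$ converge to $X$ in probability. Then $\norm X_1\le1$. Fix $\ep$ and $T$. Passing to a subsequence, assume that $TX_n\to TY$ weak$^*$ for some $Y\in E$, that $\norm{X_n-X}_1\to a\le2$, and that $\norm{TX_n-TY}\to b$. By \eqref{m1},
\[2b=\lim_n\lim_m\norm{TX_m-TX_n}\le(1+\ep)\lim_n\lim_m\norm{X_m-X_n}_1=2(1+\ep)a,\]
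and $\norm{X-Y}_1+a=\lim_n\norm{X_n-Y}_1\le b$. Hence $\norm{X-Y}_1\le2\ep$. As $\ep$ is arbitrary, $X\in\cB_E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quot}]
A quotient of $c_0$ embeds into $c_0$ by \cite{JZ}, and its dual embeds into $\ell^1$. Conversely, let $E\subseteq c_0$. Since $E^*$ is separable, we may take an isomorphic embedding $T:E^*\to\OL(\bP)$ with $\norm T\le1$. We check the hypotheses of Proposition \ref{series} for $\cL=\cB_{E^*}$, with a metric inducing the weak$^*$ topology.

Let $x_n\to x$ weak$^*$ and let $z\in E^*$. Extend $x_n-z$ to $a_n\in\ell^1$ of the same norm. Every subsequence has a further subsequence along which $a_n$ converges weak$^*$ to some $a$. Then $a$ extends $x-z$ and $a_n-a$ extends $x_n-x$, so
\[\norm{x_n-z}-\norm{x_n-x}\ge\norm{a_n}-\norm{a_n-a}\longrightarrow\norm a\ge\norm{x-z}.\]
Together with the triangle inequality, this gives (a).

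Let $\Gamma$ be the set of weak$^*$-continuous simple contractions from $E^*$ to $\OL$. The bidual of the space of operators from $\ell^\infty_n$ to $E$ is isometrically the space of operators from $\ell^\infty_n$ to $E^{**}$ \cite{De}. By Goldstine's Theorem, every contraction $E^*\to\ell^1_n$ is therefore a strong limit of weak$^*$-continuous contractions. Applying this to $T$ followed by conditional expectations on finite algebras gives (b).

Let $T_m$ be given by Proposition \ref{series}, and let $T_m-T_{m-1}$ map into $\OL(\cA_m)$ with $\cA_m$ finite. Then $Dx=(T_mx-T_{m-1}x)_m$ defines a bounded operator from $E^*$ into $\big(\bigoplus_m\OL(\cA_m)\big)_{\ell^1}=\ell^1$, and $\norm{Dx}\ge\norm{Tx}_1$. Each coordinate of $D$ is weak$^*$-continuous, so $D$ is the adjoint of an operator $c_0\to E$. That operator is onto because $D$ is bounded below.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lip}]
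Let $F$ be a quotient of $c_0$, and let $f:E\to F$ be a bijection such that $f$ and $f^{-1}$ are $\lambda$-Lipschitz. The space $F$ embeds into $c_0$, and linear embeddability into $c_0$ is preserved by Lipschitz isomorphisms \cite{GKLa}. By Theorem \ref{quot}, it remains to embed $E^*$ into an $\OL$-space. This is a routine differentiation argument.

Let $G\subseteq E^*$ be finite dimensional. Choose a finite dimensional $E_0\subseteq E$ with $\norm{g|_{E_0}}\ge\frac12\norm g$ for all $g\in G$. Let $C$ be a parallelepiped in $E_0$ with normalized Lebesgue measure. Given $\delta>0$, mollify $f|_{E_0}$ to obtain a smooth $\lambda$-Lipschitz map $f_1$ within $\delta$ of it. A real Lipschitz function on the separable space $F$ is G\^ateaux differentiable outside a Borel set that is null for every nondegenerate Gaussian measure \cite[Chapter 6]{BL}. Apply this to $g\circ f^{-1}$ for $g$ in a basis of $G$. By Fubini's Theorem, there is $z\in F$ with $\norm z<\delta$ such that, for almost every $x\in C$, each $g\circ f^{-1}$ with $g\in G$ has a derivative $(Vg)(x)\in F^*$ at $f_1(x)+z$. Since $F^*$ is separable, this defines an operator $V:G\to\OL(C;F^*)$ of norm at most $\lambda$.

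The Lipschitz function $h(x)=g\big(f^{-1}(f_1(x)+z)\big)$ satisfies $\norm{h'(x)}\le\lambda\norm{(Vg)(x)}$ almost everywhere and $\abs{h-g}\le2\lambda\delta\norm g$ on $C$. Integrating in the directions of the edges, we see that the mean of $h'$ over $C$ is within $\frac14\norm g$ of $g|_{E_0}$ once $\delta$ is small. Hence $\norm{Vg}\ge\norm g/(4\lambda)$. As $F^*\subseteq\ell^1$, the finite dimensional subspaces of $E^*$ embed into $\OL$-spaces with distortion at most $4\lambda^2$. So $E^*$ embeds into an ultraproduct of $\OL$-spaces, which is again an $\OL$-space.
\end{proof}

\section{Construction of Example A}\label{secA}

Both examples are assembled from one finite block. It consists of nearly orthogonal random variables multiplied by independent heavy-tailed variables of mean one. Heavy-tailed variables of this kind go back to Pryce \cite{P} and Roberts \cite{R1}.

For $u,v\in\R^N$ we use the normalized quantities
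\[\abs v_p=\Big(\frac1N\sum_i\abs{v(i)}^p\Big)^{1/p},\qquad\langle u,v\rangle=\frac1N\sum_iu(i)v(i).\]
Given an integer $M\ge64$, put
\[k=M^2,\qquad N=M^{12},\qquad M'=2^{M^3},\qquad N'=(M')^{12}.\]
Since $4\log_2M\le M$, we have $N'\ge N^{4k}$.

\begin{lem}\label{frame}
There are $\theta_1,\dots,\theta_{N'}\in\{-1,1\}^N$ with $\abs{\langle\theta_j,\theta_l\rangle}\le M^{-4}$ for $j\ne l$, such that the map $J:\R^N\to\R^{N'}$, $(Jv)(j)=\sqrt N\langle\theta_j,v\rangle$, satisfies
\[\abs v_2^2\le2\abs{Jv}_2^2,\qquad\abs{Jv}_4\le2\abs{Jv}_2,\qquad\abs{Jv}_{2k}^{2k}\le4^kk!\,\abs{Jv}_2^{2k}.\]
\end{lem}

\begin{proof}
Choose the $\theta_j$ independently and uniformly. By Hoeffding's inequality, the bound on the inner products fails with probability at most $(N')^2e^{-M^4/2}<\frac12$. Likewise, the probability that
\[\Big|\frac1{N'}\sum_j\prod_{i\in A}\theta_j(i)\Big|\le\frac12N^{-k}\]
fails for some nonempty set $A$ of at most $2k$ indices is at most $2N^{2k}\exp(-N^{2k}/8)<\frac12$. Fix a choice for which neither failure occurs.

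Let $1\le r\le k$, and let $\ep_i$ be independent symmetric signs. Expanding the powers gives
\[\Big|\abs{Jv}_{2r}^{2r}-\E\Big[\Big(\frac1{\sqrt N}\sum_i\ep_iv(i)\Big)^{2r}\Big]\Big|\le\frac12N^{-k-r}\Big(\sum_i\abs{v(i)}\Big)^{2r}\le\frac12\abs v_2^{2r}.\]
The expectation equals $\abs v_2^2$ if $r=1$, and is always at most $1\cdot3\cdots(2r-1)\abs v_2^{2r}$. The three inequalities follow on taking $r=1,2,k$.
\end{proof}

Let $\xi$ take the value $2^i$ with probability $2^{-i}/k$ for $1\le i\le k$, and the value $0$ otherwise. Then $\E[\xi]=1$ and $1\le\abs{\xi-1}\le2^k$. The variance $\sigma^2=(2^{k+1}-2)/k-1$ of $\xi$ satisfies $33\le\sigma^2\le2^k$. For $t>0$,
\begin{equation}\label{tail}
\bP(\xi>t)\le\frac2{kt},\qquad\E\big[\xi^2\one_{\{\xi\le t\}}\big]\le\frac{2t}k.
\end{equation}
Now let $V$ be a random vector in $\R^N$ whose coordinates are orthogonal in $\bL^2(\bP)$ and have a common $\bL^2$-norm $R\le M$. Let $\xi_1,\dots,\xi_{N'}$ be copies of $\xi$, independent of each other and of $V$. Define random vectors in $\R^{N'}$ by
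\begin{equation}\label{block}
U=JV,\qquad Y(j)=U(j)\xi_j,\qquad V'=Y-U.
\end{equation}

\begin{lem}\label{small}
The coordinates of $V'$ are orthogonal and have the common $\bL^2$-norm $R\sigma\le M'$. If $\sum_j\abs{a_j}\le1$ and $0<p<1$, then
\[\E\Big[\Big|\sum_ja_jY(j)\Big|^p\Big]\le\frac1{1-p}\Big(\frac5M\Big)^p.\]
\end{lem}

\begin{proof}
We have $\E[U(j)U(l)]=R^2\langle\theta_j,\theta_l\rangle$ and $V'(j)=U(j)(\xi_j-1)$. The first assertion follows by independence.

For the second, discard the indices with $a_j=0$ and fix $t\ge1/M$. Put $t_j=t/(M\abs{a_j})$ and $\zeta_j=\xi_j\one_{\{\xi_j\le t_j\}}$. By \eqref{tail}, the probability that $\zeta_j\ne\xi_j$ for some $j$ is at most $2/(Mt)$. Since $0\le\E[\zeta_j]\le1$,
\[\E\Big[\Big(\sum_ja_jU(j)\zeta_j\Big)^2\Big]\le M^2\sum_ja_j^2\frac{2t_j}k+M^2\cdot M^{-4}\le\frac{2t}M+\frac1{M^2}\le\frac{3t}M.\]
By Chebyshev's inequality, $\bP\big(\abs{\sum_ja_jY(j)}>t\big)\le5/(Mt)$. This bound is trivial for $t<1/M$. Integrating it completes the proof.
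\end{proof}

Let $\Lambda$ be the orthogonal projection of $\R^{N'}$ onto the span of the vectors $\big(\prod_{i\in A}\theta_j(i)\big)_j$, where $A$ has fewer than $k$ elements. Its rank is at most $N^k$.

\begin{lem}\label{sine}
For all $v\in\R^N$ and $v'\in\R^{N'}$,
\[\tfrac1{10}\abs v_1\le\abs{Jv+v'}_1+\abs{\Lambda v'}_2+2^{-k}\abs{v'}_2.\]
\end{lem}

\begin{proof}
Assume $v\ne0$. Put $u=Jv/\abs{Jv}_2$ and $g(j)=\sin(u(j)/4)$. From $s\sin s\ge s^2-s^4/6$ and $\abs u_4\le2$, we get $\langle u,g\rangle\ge\frac14-\frac1{24}\ge\frac15$. Any polynomial of degree less than $k$, applied coordinatewise to $u$, gives a vector in the range of $\Lambda$. By Taylor's formula and Lemma \ref{frame},
\[\abs{g-\Lambda g}_2\le\frac{4^{-k}}{k!}\abs u_{2k}^k\le2^{-k}.\]
Now
\[\tfrac1{10}\abs v_1\le\tfrac15\abs{Jv}_2\le\langle Jv,g\rangle=\langle Jv+v',g\rangle-\langle\Lambda v',g\rangle-\langle v',g-\Lambda g\rangle,\]
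and the lemma follows since $\abs{g(j)}\le1$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exA}]
For each $n\ge6$, form the block \eqref{block} with $M=2^n$, starting from a vector $V_n$ of independent symmetric signs. Denote the resulting vectors by $Y_n$ and $V_n'$. Here $R=1$, so $\norm{Y_n(j)}_1\le1$. Since $\norm X_0\le\E[\abs X^{1/2}]$, Lemma \ref{small} shows that the families $(Y_n(j))_j$ satisfy \eqref{blocks}. Thus
\[\cK_0=\Big\{\sum_n\sum_ja_{n,j}Y_n(j):\sum_{n,j}\abs{a_{n,j}}\le1\Big\}\subseteq\cB_{\OL}\]
is $\ZL$-compact and locally convex. The set $\cB_{\bL^2}$ is $\ZL$-closed and uniformly integrable. By Lemma \ref{sum},
\[\cK=\cB_{\bL^2}+\cK_0\]
is $\ZL$-closed and locally convex. It is also convex, circled and bounded in $\OL$.

Let $\Phi:\cK\to\OL(\nu)$ be affine and $\ZL$-to-norm continuous. We may assume that $\Phi0=0$ and extend $\Phi$ linearly. By continuity at $0$, $\max_j\norm{\Phi Y_n(j)}\to0$, and the restriction of $\Phi$ to $\bL^2$ has a finite norm $b$. We let $\Phi$ act on random vectors coordinatewise. For any random vector $Z$ with coordinates in $\bL^2$, Khintchine's inequality gives
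\[\int\abs{\Phi Z}_2\,\mathrm d\nu\le\sqrt2\,b\,\big(\E[\abs Z_2^2]\big)^{1/2}.\]
With the parameters of the $n$-th block, Lemma \ref{small} gives $\E[\abs{V_n'}_2^2]=\sigma^2\le2^k$ and $\E[\abs{\Lambda V_n'}_2^2]\le\sigma^2N^k/N'\le2^{-k}$. Apply Lemma \ref{sine} pointwise to $v=\Phi V_n$ and $v'=\Phi V'_n$, for which $Jv+v'=\Phi Y_n$, and integrate. We obtain
\[\frac1{10N}\sum_{i=1}^N\norm{\Phi V_n(i)}\le\max_j\norm{\Phi Y_n(j)}+2\sqrt2\,b\,2^{-k/2}\longrightarrow0.\]
So $\Phi V_n(i_n)\to0$ for suitable indices $i_n$. But $V_n(i_n)\in\cK$ and $\norm{V_n(i_n)}_0=1$. Hence $\Phi$ is not a homeomorphism onto its image.
\end{proof}

\section{Construction of Example B}

We now use the output of each block as the input of the next. This linking of consecutive blocks is modeled on the spaces without the approximation property of Enflo \cite{En} and Davie \cite{Da}.

Put $M_0=64$ and $M_{n+1}=M_n'$. Let $k_n,N_n,J_n,\sigma_n$ be the objects of Section \ref{secA} for $M=M_n$, so that $J_n$ maps $\R^{N_n}$ into $\R^{N_{n+1}}$. Let $V_0$ be a vector of $N_0$ independent symmetric signs. Given $V_n$, define $U_n$, $Y_n$ and $V_{n+1}=V_n'$ by \eqref{block}, using new independent multipliers. Lemma \ref{small} allows the construction to continue. Let $\Pi_n$ be the orthogonal projection onto the range of $J_n$, and set
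\begin{equation}\label{W}
W_n=Y_n-\Pi_nV_{n+1}=J_nV_n+(I-\Pi_n)V_{n+1},\qquad n\ge0.
\end{equation}

If $u=J_nv$, then $u(j)^2\le N_n\abs v_2^2\le2N_n\abs u_2^2$. So the diagonal entries of $\Pi_n$ are at most $2N_n/N_{n+1}$, and
\[\E\big[(\Pi_nV_{n+1})(j)^2\big]\le M_{n+1}^2\frac{2N_n}{N_{n+1}}\le M_n^{-2}.\]
Together with Lemma \ref{small}, this gives constants $C_p$, $0<p<1$, such that
\[\E\Big[\Big|\sum_ja_jW_n(j)\Big|^p\Big]\le C_pM_n^{-p}\quad\text{whenever }\sum_j\abs{a_j}\le1.\]
Consequently, the series
\[\pi(a)=\sum_{n\ge0}\sum_j2^{n+1}a_{n,j}W_n(j)\]
converges in $\bL^p$, uniformly for $a\in\cB_{\ell^1}$. Put
\[\cK=\pi(\cB_{\ell^1}).\]
This set is convex, circled and compact in $\bL^p$ for all $0\le p<1$. By Lemma \ref{image}, it is locally convex and $\ker\pi$ is weak$^*$-closed. Let $\cX$ be $\spn\cK$ with unit ball $\cK$. Then $\cX=\ell^1/\ker\pi$ is a separable Banach space, and it is the dual of the subspace $E=(\ker\pi)_\perp$ of $c_0$.

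Since $\norm{W_n(j)}_\cX\le2^{-n-1}$, the set
\[\cC=\Big\{\sum_{n\ge0}\ep_nW_n(j_n):\ep_n=\pm1,\ 1\le j_n\le N_{n+1}\Big\}\]
is a norm compact subset of $\cX$ contained in $\cK$. Its span contains every $W_n(j)$. Let $\mu$ be the probability measure on $\cC$ obtained by choosing all $\ep_n$ and $j_n$ independently and uniformly.

The next two lemmas show that bounded functionals on $\cX$ behave quite differently from evaluation at a random point of $\Omega$. Functionals act on vectors coordinatewise, and $\beta=\frac12\cdot12^{-4}$.

\begin{lem}\label{rigid}
If $f\in\cX^*$, $t\ge0$ and $\mu(\abs f>t)\le\beta$, then $\abs{f(W_n)}_2\le12t$ for all $n$.
\end{lem}

\begin{proof}
By \eqref{W}, $J_nV_n=\Pi_nW_n$. As $J_n$ is injective, the coordinates of $V_n$ belong to $\cX$. Put $w_n=f(W_n)$, $v_n=f(V_n)$ and $u_n=J_nv_n=\Pi_nw_n$. Because $f$ is bounded, $A=\sup_n\abs{w_n}_2$ is finite. By Lemma \ref{frame},
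\[\abs{u_n}_2^2=\langle w_n,u_n\rangle\le\abs{w_n}_{4/3}\abs{u_n}_4\le2\abs{w_n}_{4/3}\abs{u_n}_2.\]
Using \eqref{W} and Lemma \ref{frame} again,
\[\abs{w_n}_2\le\abs{u_n}_2+\abs{v_{n+1}}_2\le\abs{u_n}_2+2\abs{u_{n+1}}_2\le6\sup_m\abs{w_m}_{4/3}.\]
If $\abs{w_m(j_m)}>t$, then whatever the other choices are, at least one of the two values of $\ep_m$ makes $\abs{\sum_n\ep_nw_n(j_n)}>t$. Hence the proportion of indices $j$ with $\abs{w_m(j)}>t$ is at most $2\beta$. By H\"older's inequality,
\[\abs{w_m}_{4/3}\le t+(2\beta)^{1/4}\abs{w_m}_2\le t+A/12.\]
Thus $A\le6t+A/2$, and so $A\le12t$.
\end{proof}

\begin{lem}\label{grow}
Almost surely, $2^{-n}\abs{W_n}_2\to\infty$.
\end{lem}

\begin{proof}
Since $\abs{\xi-1}\ge1$ and $J_n$ is injective, $V_n\ne0$ for all $n$. Conditionally on $V_n$, the variable $\abs{V_{n+1}}_2^2$ is an average of $N_{n+1}$ independent terms $U_n(j)^2(\xi_j-1)^2$. Its conditional mean is $\sigma_n^2\abs{U_n}_2^2\ge33\abs{U_n}_2^2$, and its conditional variance is at most
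\[\frac{2^{4k_n}}{N_{n+1}}\abs{U_n}_4^4\le\frac{16\cdot2^{4k_n}}{N_{n+1}}\abs{U_n}_2^4.\]
By Chebyshev's inequality, $\bP\big(\abs{V_{n+1}}_2^2<32\abs{U_n}_2^2\big)\le16\cdot2^{4k_n}/N_{n+1}$, which is summable. By the Borel-Cantelli Lemma and Lemma \ref{frame}, almost surely $\abs{V_{n+1}}_2\ge4\abs{V_n}_2$ for all large $n$. Finally, $\abs{W_n}_2\ge\abs{J_nV_n}_2\ge\frac12\abs{V_n}_2$.
\end{proof}

\begin{prop}\label{nolaw}
There is no sequence $(f_m)$ of finite-valued random elements of $\cX^*$ such that $f_m(X)\to X$ in distribution for every $X\in\spn\cC$.
\end{prop}

\begin{proof}
Suppose that $(f_m)$ is such a sequence. Since $\cK$ is bounded in probability, there is $t>0$ with $\bP(\abs X\ge t)\le\beta/4$ for all $X\in\cK$. By the theorems of Fubini and Fatou and the Portmanteau Theorem,
\[\limsup_m\E\big[\mu(\abs{f_m}\ge t)\big]\le\int_\cC\limsup_m\bP\big(\abs{f_m(X)}\ge t\big)\,\mathrm d\mu(X)\le\frac\beta4.\]
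So for all large $m$, we have $\mu(\abs{f_m}>t)\le\beta$ with probability at least $\frac12$. By Lemma \ref{rigid}, $\bP\big(\abs{f_m(W_n)}_2\le12t\big)\ge\frac12$ for these $m$ and all $n$. For fixed $n$, linearity and the Cram\'er-Wold Theorem show that $f_m(W_n)\to W_n$ in distribution. Hence $\bP(\abs{W_n}_2\le12t)\ge\frac12$ for all $n$, contrary to Lemma \ref{grow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exB}]
Suppose that no $\ep>0$ works for the set $\cK$ above. Then there are $\Q_m\sim\bP$ and affine maps $\Phi_m$ from $\cK$ onto bounded subsets of $\OL(\Q_m)$ such that $\sup_{X\in\cK}d(\Phi_mX,X)\to0$. Subtracting $\Phi_m0$, we may assume that $\Phi_m$ is a bounded linear operator from $\cX$ into $\OL(\Q_m)$. The set $\Phi_m(\cC)$ is norm compact. Hence there is a $\Q_m$-conditional expectation $R_m$ on a finite algebra with $d(R_m\Phi_mX,\Phi_mX)<1/m$ for all $X\in\cC$. The formula
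\[f_m(\omega)(X)=(R_m\Phi_mX)(\omega)\]
defines a finite-valued random element of $\cX^*$. We have $f_m(X)\to X$ in probability for $X\in\cC$, and therefore for $X\in\spn\cC$. This contradicts Proposition \ref{nolaw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rad}]
Let $E\subseteq c_0$ be as above, so that $E^*=\cX$ and $E\subseteq\cX^*$. Identify $\ell^2$ with the Hilbert sum of the spaces $(\R^{N_{n+1}},\abs{\cdot}_2)$, $n\ge0$, and define
\[u:E\to\ell^2,\qquad uy=\big(2^{-n}y(W_n)\big)_{n\ge0}.\]
Let $p>0$. By Markov's inequality, Lemma \ref{rigid} applies to $y$ with $t=\beta^{-1/p}\norm y_{\bL^p(\mu)}$. Hence
\[\norm{uy}^p\le\frac{24^p}\beta\int\abs{y(X)}^p\,\mathrm d\mu(X).\]
Since $\mu$ is a probability measure on $\cB_{E^*}$, $u$ is $p$-summing.

The inclusion of $E^*=\cX$ in $\bL^p(\bP)$ is continuous for every $p<1$. It thus induces a cylindrical probability on $E$ that has type $p$ for all $0<p<1$. Under its image by $u$, the coordinate blocks of $\ell^2$ have the same joint distributions as $(2^{-n}W_n)_n$. If this image extended to a probability measure on $\ell^2$, then $\sum_n4^{-n}\abs{W_n}_2^2$ would be finite almost surely, contrary to Lemma \ref{grow}. So $u$ is not $p$-radonifying for any $0<p<1$.

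Finally, $\varphi(X)=\E[e^{iX}]$ is continuous and positive definite on $\cX$, and $\varphi(0)=1$. A convex combination of continuous characters of $\cX$ has the form $X\mapsto\E[e^{if(X)}]$, where $f$ is a finite-valued random element of $\cX^*$. Suppose that such functions approximate $\varphi$ uniformly on compact sets. As $\spn\cC$ is a countable union of compact sets, a sequence of them converges to $\varphi$ pointwise on $\spn\cC$. By L\'evy's Continuity Theorem, this contradicts Proposition \ref{nolaw}.
\end{proof}

\end{document}
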